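# The affine class group under regular extensions, power series and products

Claude

*Autonomous unpublished manuscript*

## Introduction

On a normal affine surface the complement of every curve is affine. This is a theorem of Nagata. In dimension three the statement fails: on the quadric $ux=vy$ the planes $x=y=0$ and $u=v=0$ meet in a single point, so the complement of the first contains a punctured plane as a closed subscheme.

To measure this failure, Brenner [B1], [B2] attached to a normal noetherian domain $A$ its *affine class group* $\operatorname{AKG}A$. It is a quotient of the divisor class group, and it vanishes exactly when all hypersurfaces in $\operatorname{Spec}A$ have affine complement. His central theorem is $\operatorname{AKG}A[T]=\operatorname{AKG}A$. The proof covers every faithfully flat extension in which all divisor classes come from $A$ [B1, 3.3.3, 3.3.4]. Products and power series rings in general carry new classes, and there he settles only the case of a normal surface times a smooth curve [B1, 3.5.6]. I know of no later progress on the following two questions, which are Problems 6 and 7 of [B1].

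1) Does the vanishing of the affine class group pass from a variety $X$ to $X\times Y$ for $Y$ smooth, and from a ring $A$ to $A[[T]]$?

2) Is $\operatorname{AKG}(X\times Y)=\operatorname{AKG}X$ for every smooth affine $Y$, as conjectured at the end of [B1, 3.5]?

We answer both. The first chapter collects the tools.

The second chapter treats the first question. **Vanishing passes to every regular extension that has a section and connected fibres** (2.3.2). This holds in every dimension and characteristic, with no assumption on class groups and no excellence, and it includes all products with smooth varieties. Vanishing also passes to $A[[T_1,\dots,T_n]]$ when $A$ is analytically normal, in particular when $A$ is excellent. For a regular extension without a section, the only obstruction already appears in the strict henselization (2.3.3). In 2.4 we show that a hypothesis is needed for power series: there is a factorial ring $A$ with $\operatorname{AKG}A[[T]]\ne0$.

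The third chapter treats the second question. Restriction to a slice always gives a surjection $\operatorname{AKG}(X\times Y)\to\operatorname{AKG}X$. **Over an uncountable algebraically closed field, it is bijective for all smooth $Y$ if and only if $\operatorname{AKG}X$ is finitely generated.** A corresponding criterion holds over every algebraically closed field (3.1.2). In 3.2 we compute the groups for the cone over a product of two elliptic curves. They disprove the conjecture, already with $Y$ a curve, and they answer Problems 4, 5 and 10 of [B1] in the negative.

Two ideas behind the main proof are borrowed. Detecting affineness by an ample divisor on a blow-up is due to Goodman [Go]. Comparing Weil divisors numerically on birational models was suggested by the nef envelopes of [BFF], although no result of that paper is used.

## 1 Foundations

All rings are noetherian, normal rings are domains, and varieties are integral. Divisors are Weil divisors unless they are called Cartier.

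### 1.1 Coaffine divisors

For a divisor $D$ on a normal affine scheme put $\mathcal O(D)=\{q:(q)+D\ge0\}$. For $0\neq s\in\mathcal O(D)$, the complement of $(s)+D$ is the set of points where $s$ generates $\mathcal O(D)$. We call it the complement of $s$.

**Definition** ([B1, 3.2, 3.3]). A class is *coaffine* if all its effective representatives have affine complement. Let $\mathcal K(A)\subseteq\operatorname{Cl}A$ be the set of classes all of whose integer multiples are coaffine. A class $N$ is *affine trivial* if $N+\mathcal K(A)\subseteq\mathcal K(A)$. These classes form a subgroup, and the quotient of $\operatorname{Cl}A$ by it is $\operatorname{AKG}A$.

The complement of a closed set $W\subseteq Z$ is *affine at $z$* if $\operatorname{Spec}\mathcal O_{Z,z}-W$ is affine. We use the following facts from [B1].

- **(A)** If $Z$ is affine, then $Z-W$ is affine if and only if it is so at all closed points. Affineness at a point passes to preimages and descends along flat local homomorphisms (1.6.4, 1.8.4, 1.14.3).
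- **(B)** If $Z-W$ is affine at $z$, every component of $W$ through $z$ has codimension at most one (1.12.1).
- **(C)** $D$ is coaffine if $\mathcal O(D)$ is generated by sections with affine complement. Coaffineness is local, ascends along flat extensions of normal rings, and descends along faithfully flat ones (3.2.1–3.2.3).
- **(D)** A class with a nonzero Cartier multiple is affine trivial. The group $\operatorname{AKG}A$ vanishes if and only if all classes are coaffine (3.3.1, 3.3.2).

Let $p:Z\to X$ be a flat morphism of normal schemes with a section $\sigma$. Suppose that $Z$ is regular at $\sigma(\xi)$ for all $\xi$ of codimension at most one. Then $\sigma^*\mathcal O(D)$ is invertible outside codimension two. This defines $\sigma^*:\operatorname{Cl}Z\to\operatorname{Cl}X$ with $\sigma^*p^*=\mathrm{id}$, compatibly with flat pull-back. It applies to regular morphisms (flat with geometrically regular fibres) and to power series rings.

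**Lemma 1.1.1.** *Let $D$ be coaffine and let $\mathfrak a\subseteq\mathcal O(D)$ be a fractional ideal. Then for some $N\ge1$*
$$\mathfrak a^N\subseteq\mathcal O(-D)\cdot\mathcal O((N+1)D).$$

*Proof.* Let $0\ne a\in\mathfrak a$ and $D_1=(a)+D$. The complement of $D_1$ is affine with coordinate ring $\bigcup_n\mathcal O(nD_1)$, so $\mathcal O(-D_1)$ generates the unit ideal of this ring. Thus $1\in\mathcal O(-D_1)\mathcal O((n+1)D_1)$ for some $n\geq1$. This says $a^n\in\mathcal O(-D)\mathcal O((n+1)D)$. Apply this to finitely many generators of $\mathfrak a$, and take for $N$ the sum of the exponents. $\square$

### 1.2 Divisors in smooth families

The first lemma is the theorem of Ramanujam and Samuel, see [EGA, IV 21.14]. We include a proof because no excellence is assumed.

**Lemma 1.2.1.** *Let $X$ be normal and $Z\to X$ smooth. An effective divisor $W$ on $Z$ which contains no component of a fibre is a relative Cartier divisor.*

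*Proof.* Being Cartier at $z\in W$ can be tested after a flat extension of normal local rings. After base change along $Z\to X$ and strict henselization, $z$ is a rational point of the closed fibre and the residue field is infinite. Choose étale coordinates $t_1,\dots,t_r$ at $z$ such that $z$ is isolated in the intersection of $W$ with the curve $t_1=\dots=t_{r-1}=0$ of this fibre.

Take as the new base the henselization $R$ of $\mathbf A^{r-1}_X$ at the origin. Then $t_r:Z\to\mathbf A^1_R$ is étale at $z$, and $W$ is quasi-finite over $R$ at $z$. Each component of $W$ in $\operatorname{Spec}\mathcal O_{Z,z}$ is therefore finite over $R$, and $t_r$ embeds it as a closed subscheme of codimension one in $\mathbf A^1_R$. As $R$ is normal, this subscheme is defined by a monic polynomial $f$. As $R[t_r]/(f)$ is henselian, $f$ also defines the component at $z$. $\square$

Let $X=\operatorname{Spec}A$ be integral with function field $Q$. Let $Z\to X$ be smooth of finite type, and let $W_Q$ be an effective divisor on the generic fibre. For a blow-up $X'\to X$ in a nonzero ideal, a prime denotes base change to $X'$. There are two exceptions: $W'$ is the schematic closure of $W_Q$ in $Z'$, and $\mathfrak a'=\mathfrak a\mathcal O_{X'}$ for a fractional ideal $\mathfrak a$.

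**Lemma 1.2.2.** (1) *If the closure of $W_Q$ in $Z$ is flat over a nonempty open set $U\subseteq X$, then $W'$ is flat over $X'$ for some blow-up with centre disjoint from $U$.*

(2) *If $W'$ is flat over $X'$, it is a relative Cartier divisor. On every blow-up dominating $X'$, the closure of $W_Q$ is the pull-back of $W'$.*

*Proof.* Part (1) is the flattening theorem [RG, 5.2.2]. For (2), dominate a given nongeneric point of $X'$ by a discrete valuation ring $R$. The pull-back of $W'$ is flat over $R$, so it is the closure of a divisor on the generic fibre of the regular scheme $Z_R$. Hence it is Cartier. So $W'$ is flat with Cartier fibres, and is a relative Cartier divisor. The last assertion holds because a flat subscheme over an integral base is the closure of its generic fibre. $\square$

We also use [EGA, IV 15.6.5]: for a smooth morphism $Z\to X$ with a section, the union $Z^0$ of those connected components of the fibres which meet the section is open. Its fibres are geometrically connected.

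## 2 Regular extensions and power series

A divisor on a smooth $X$-scheme may be viewed as a family of divisors on $X$ whose linear equivalence class varies. We restrict it to a curve and take a norm to the affine line. This produces a linear system in a multiple of one fixed class. From its coaffineness we build an ample divisor on a blow-up.

### 2.1 A finite map along a section

**Lemma 2.1.1.** *Let $(A,\mathfrak m)$ be a local domain and let $x$ be the closed point of $X=\operatorname{Spec}A$. Let $\Gamma_0\to X$ be an integral affine smooth relative curve with a section $\sigma$. Put*
$$\Sigma=\sigma(X),\qquad\Gamma=\operatorname{Spec}\mathcal O_{\Gamma_0,\sigma(x)},\qquad L=\operatorname{Spec}A[T]_{(\mathfrak m,T)}.$$
*Then for some $e\ge1$ there is a finite free $X$-morphism $\varphi:\Gamma\to L$ of degree $e$ with $\varphi^*(T=0)=e\Sigma$.*

*Proof.* We use the stabilization argument known from the Zariski–Fujita theorem. Let $\bar\Gamma$ be a projective closure of $\Gamma_0$ over $X$. Then $\Sigma$ is a closed Cartier divisor on $\bar\Gamma$. Since $\Sigma$ is affine, the maps
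$$H^1(\bar\Gamma,\mathcal O((n-1)\Sigma))\longrightarrow H^1(\bar\Gamma,\mathcal O(n\Sigma))$$
are surjective. These modules are finite, so the maps are eventually bijective. Hence some $\mathcal O(e\Sigma)$ has a section without zeros on $\Sigma$.

Together with the canonical section, it defines a morphism $\bar\Gamma\to\mathbf P^1_X$ under which $T=0$ pulls back to $e\Sigma$. Its base change to $L$ is proper, and the closed fibre consists of the single point $\sigma(x)$. So this base change is finite, with source $\Gamma$. The element $T$ is a nonzerodivisor on $\mathcal O(\Gamma)$, and the quotient by it is free of rank $e$ over $A$. The local flatness criterion gives freeness. $\square$

### 2.2 Smooth morphisms with a section

**Proposition 2.2.1.** *Let $X=\operatorname{Spec}A$ be normal. Let $p:Z\to X$ be smooth, separated and of finite type, with geometrically connected fibres and a section $\sigma$. Let $W$ be an effective divisor on $Z$ such that all positive multiples of $\sigma^*W$ are coaffine. Then $Z-W$ is affine at every point of $Z$.*

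*Proof.* We may assume that $A$ is local with closed point $x$, and that the relative dimension $r$ is positive. The fibres of $p$ are geometrically integral. Hence
$$W=W_h+p^*\Delta,$$
where $\Delta$ is effective and every component of $W_h$ dominates $X$. We use the notation of 1.2 for the generic fibre $W_Q$.

*Step 1: a curve through the section.* Choose generators $t_1,\dots,t_r$ of the ideal of $\sigma(X)$ near $\sigma(x)$. They define an étale map from a neighbourhood $Z_0$ of $\sigma(X)$ to $\mathbf A^r_X$. The image of $W_Q\cap Z_0$ is not dense, so some nonzero $g\in A[t_1,\dots,t_r]$ vanishes on it.

Choose $d>\deg g$, and define $\Gamma_0\subseteq Z_0$ by Kronecker's substitution $t_i=t_1^{d^{i-1}}$. This is a smooth relative curve containing $\sigma(X)$, with étale coordinate $t_1$. The restriction of $g$ to $\Gamma_0$ is a polynomial in $t_1$ with the same coefficients as $g$.

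Shrink $\Gamma_0$ so that it is affine and connected, and take $\varphi:\Gamma\to L$ of degree $e$ from 2.1.1. The divisor $W_Q$ restricts to a divisor on $\Gamma_Q$. Its norm is the divisor on $L_Q$ of a nonzero polynomial $h\in Q[T]$. Let $\mathfrak a$ be the fractional ideal generated by the coefficients of $h$.

*Step 2: the norm on a blow-up.* Call a blow-up $X'\to X$ *suitable* if $W'$ is flat over $X'$ and $\mathfrak a'$ is invertible. Suitable blow-ups exist by 1.2.2 and generic flatness. We claim that on each of them
$$\sigma'^*\mathcal O(eW')\cong\mathfrak a'.\tag{1}$$

First, $W'$ contains no generic point of a fibre of $\Gamma'\to X'$. By 1.2.2(2) this may be checked after a further blow-up. So assume that the ideal of coefficients of $g$ is locally generated by one element $c$. Then $g/c$ vanishes on the support of $W'$ in $Z_0'$. Its restriction to $\Gamma'$ is a polynomial in the étale coordinate $t_1$ whose coefficients generate the unit ideal. Such a polynomial vanishes at no generic point of a fibre.

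Thus $W'|_{\Gamma'}$ is a relative Cartier divisor, and so is its norm on $L'$. A second relative Cartier divisor $V'$ on $L'$ is defined locally by $h/a$, where $a$ generates $\mathfrak a'$. The two have the same generic fibre, so
$$\operatorname{Nm}(W'|_{\Gamma'})=V'.\tag{2}$$

The sheaf $\mathcal O(V')$ is the pull-back of $\mathfrak a'$. Restrict the line bundles in (2) to $T=0$. The norm of a unit on $e\Sigma'$ is the $e$-th power of its restriction to $\Sigma'$, as one sees by filtering with the powers of the ideal of $\Sigma'$. Applied to transition functions, this gives (1).

*Step 3: the class of $\mathfrak a$.* Let $X_0\subseteq X$ be the open set where $\mathfrak a$ is invertible. It contains all points of codimension at most one. Let $\xi\in X_0$, let $a$ generate $\mathfrak a$ at $\xi$, and let $y\in\Gamma$ lie over the generic point of the fibre $L_\xi$.

Suppose $y\in W_h$. On a suitable blow-up, $y$ lifts to a point of $W'\cap\Gamma'$, by properness. By (2), $h/a$ then vanishes at $\varphi(y)$. This is impossible, since the coefficients of $h/a$ generate the unit ideal at $\xi$.

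So $W_h$ contains no fibre over $X_0$. By 1.2.1 it is a relative Cartier divisor over $X_0$. By 1.2.2(1) there is an ideal $\mathfrak e_0$ with $V(\mathfrak e_0)\cap X_0=\emptyset$ whose blow-up makes $W'$ flat. Blowing up $\mathfrak a$ as well changes nothing over $X_0$.

Let $E$ be the divisor with $\mathcal O(E)=\mathfrak a^{**}$. Restricting (1) to $X_0$ gives $E\sim e\sigma^*W_h$. Therefore
$$D:=E+e\Delta\sim e\sigma^*W$$
is coaffine, and $\mathfrak a\subseteq\mathcal O(D)$.

*Step 4: an ample divisor.* By 1.1.1 there is an $N$ such that
$$\mathfrak a^N\subseteq\mathfrak b\mathfrak c,\qquad\text{where }\ \mathfrak b=\mathcal O(-D),\quad\mathfrak c=\mathcal O((N+1)D).$$
Let $S$ be the zero set of the ideal $\mathfrak a\mathfrak b\subseteq A$. Its points of codimension one are those of $\Delta$. Outside $S$, the ideal $\mathfrak a$ is invertible, $\mathfrak b=\mathfrak a^{-1}$ and $\mathfrak c=\mathfrak a^{N+1}$. Hence the ideal
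$$\mathfrak e=\mathfrak e_0\cdot(\mathfrak a\mathfrak b)\cdot(\mathfrak b^{N+1}\mathfrak c)\subseteq A$$
has zero set $S$.

Let $\pi:X'\to X$ be the blow-up of $\mathfrak e$. It is suitable. The sheaves $\mathfrak a',\mathfrak b',\mathfrak c'$ are invertible and globally generated, and $\mathfrak e'$ is ample. The invertible ideal
$$\mathfrak f=\mathfrak a'^{\,N+1}\mathfrak c'^{\,-1}\subseteq\mathfrak a'\mathfrak b'$$
has zero set $\pi^{-1}(S)$. Choose $l\geq1$ with $\mathfrak f^l\subseteq\mathfrak e'^{\,2}$. Then $\mathfrak f^l\mathfrak e'^{\,-1}$ is the ideal of an effective Cartier divisor $F$ with support $\pi^{-1}(S)$. Put
$$H=le(N+1)\,W'+p'^*F.$$
By (1),
$$\sigma'^*\mathcal O(H)\cong\mathfrak a'^{\,l(N+1)}\,\mathfrak f^{-l}\,\mathfrak e'=\mathfrak c'^{\,l}\,\mathfrak e',$$
which is ample.

Let $\rho:Z'\to Z$ be the projection, and let $\xi\in X$. The restrictions of $\mathcal O(H)$ to the fibres of $\rho$ over points of $Z_\xi$ form a family of line bundles on the projective scheme $X'_\xi$. The parameter space $Z_\xi$ is geometrically connected, and the member at $\sigma(\xi)$ is ample. Intersection numbers are constant in such a family, so every member is ample by the Nakai–Moishezon criterion. Hence $H$ is $\rho$-ample [EGA, III 4.7.1], and $Z'-H\to Z$ is an affine morphism.

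Since $\rho$ is an isomorphism outside $p^{-1}(S)$, we have
$$Z'-H\cong Z-\bigl(W_h\cup p^{-1}(S)\bigr).$$
By (B), the closed set $W_h\cup p^{-1}(S)$ has pure codimension one. Its points of codimension one are those of $W$, so it is the support of $W$. $\square$

### 2.3 Regular homomorphisms

By Popescu's theorem [Po], a regular homomorphism of noetherian rings is a filtered colimit of smooth ones.

**Lemma 2.3.1.** *Let $A\to B$ be a regular homomorphism of normal rings. Let $W$ be an effective divisor on $\operatorname{Spec}B$, and let $\Omega$ be the open set where it is Cartier. Then there are an $A$-morphism $f:\operatorname{Spec}B\to Z$ to an integral smooth affine $A$-scheme and an effective divisor $W_1$ on $Z$ with these properties.*

(1) *$W_1$ is Cartier near $f(\Omega)$ and pulls back to $W|_\Omega$.*

(2) *If $Z-W_1$ is affine at $f(\mathfrak n)$, then the complement of $W$ is affine at $\mathfrak n$.*

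*Proof.* The quasi-compact open set $\Omega$, the line bundle $\mathcal O(W)|_\Omega$ and its canonical section all come from some smooth stage of the colimit. Let $Z$ be the connected component of that stage which receives $\operatorname{Spec}B$. Let $W_1$ be the closure of the divisor of the section. This gives (1).

In the situation of (2), the preimage of $W_1$ in $\operatorname{Spec}B_{\mathfrak n}$ has affine complement. By (B) it has pure codimension one. It agrees with $W$ on $\Omega$, and $\Omega$ contains all points of codimension one. So it is the support of $W$. $\square$

**Theorem 2.3.2.** *Let $A\to B$ be a homomorphism of normal rings with a retraction $\sigma:B\to A$. Assume one of the following.*

(a) *$A\to B$ is regular with connected fibres.*

(b) *$A\to B$ is regular, and $\ker\sigma$ lies in the Jacobson radical of $B$.*

(c) *$B=A[[T_1,\dots,T_n]]$ with $\sigma(T_i)=0$, and the completions of $A$ at its maximal ideals are normal.*

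*Then the following hold.*

(1) *A class $D$ on $B$ is coaffine if all positive multiples of $\sigma^*D$ are. In particular, $\sigma^*D\in\mathcal K(A)$ implies $D\in\mathcal K(B)$.*

(2) *$\sigma^*$ induces a surjective homomorphism $\operatorname{AKG}B\to\operatorname{AKG}A$.*

(3) *$\operatorname{AKG}B=0$ if and only if $\operatorname{AKG}A=0$.*

*Proof.* (1) Let $W$ be an effective representative of $D$. In cases (a) and (b), take $f$, $Z$ and $W_1$ from 2.3.1. The retraction induces a section $\sigma_1$ of $Z$, and $\sigma_1^*W_1=\sigma^*W$ by 2.3.1(1).

The image of $f$ lies in the open set $Z^0$ belonging to $\sigma_1$. In case (a) this follows from the connectedness of the fibres. In case (b) it holds because every point specializes to a point of the section. Now apply 2.2.1 to $Z^0$, and conclude by 2.3.1(2) and (A).

In case (c), a maximal ideal of $B$ has the form $\mathfrak n=(\mathfrak m,T_1,\dots,T_n)$. Let $R$ be the completion of $A_{\mathfrak m}$. The completion of $B_{\mathfrak n}$ is $R[[T_1,\dots,T_n]]$. Since $R$ is excellent, $R\to R[[T_1,\dots,T_n]]$ is regular. By (C), all positive multiples of $\sigma^*D$ remain coaffine over $R$. So case (b) applies to this extension, and (A) gives the assertion.

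(2) Write $p:\operatorname{Spec}B\to\operatorname{Spec}A$ for the projection. Let $N$ be affine trivial on $B$, and let $E\in\mathcal K(A)$. The class $p^*(E+\sigma^*N)-N$ restricts to $E$, so it lies in $\mathcal K(B)$ by (1). Adding $N$ gives $p^*(E+\sigma^*N)\in\mathcal K(B)$. As $p$ is faithfully flat, $E+\sigma^*N\in\mathcal K(A)$. Hence $\sigma^*N$ is affine trivial. Surjectivity follows from $\sigma^*p^*=\mathrm{id}$.

(3) This follows from (1), (2) and (D). $\square$

**Theorem 2.3.3.** *Let $A\to B$ be a regular homomorphism of normal rings, and let $\mathfrak n$ be a prime of $B$ over $\mathfrak p$. If the strict henselization satisfies $\operatorname{AKG}A_{\mathfrak p}^{sh}=0$, then $\operatorname{AKG}B_{\mathfrak n}=0$.*

*Proof.* Let $W$ be an effective divisor on $\operatorname{Spec}B$, and take $f$, $Z$ and $W_1$ from 2.3.1. Base change $Z$ to $A_{\mathfrak p}^{sh}$, and choose a point $z$ over $f(\mathfrak n)$ in the closed fibre. The connected component of that fibre through $z$ is smooth over a separably closed field, so it has a rational point. By Hensel's lemma this point lifts to a section, and $z$ lies in the corresponding $Z^0$.

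By 2.2.1, the complement of the pull-back of $W_1$ is affine at $z$. By (A), $Z-W_1$ is affine at $f(\mathfrak n)$. Now apply 2.3.1(2). $\square$

**Remark.** The hypothesis of 2.3.3 is necessary if the conclusion is to hold for all $B$, since $A_{\mathfrak p}^{sh}$ is itself a regular $A$-algebra. It cannot be weakened to $\operatorname{AKG}A=0$, by the examples at the end of [B1, 3.3].

**Corollary 2.3.4.** *Let $A$ be an excellent normal ring of dimension at most two, and let $A\to B$ be a regular homomorphism to a domain. Then every hypersurface in $\operatorname{Spec}B$ has affine complement.*

*Proof.* The strict henselizations of $A$ are normal, of dimension at most two, and excellent [Gr, Cor. 5.6]. Their affine class groups vanish by Nagata's theorem [B1, 1.15.2]. Apply 2.3.3 and (A). $\square$

### 2.4 Power series over a factorial ring

Problem 6 of [B1] asks about arbitrary normal rings, and separately about factorial ones. In that generality the answer is negative.

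We use Heitmann's theorem [He]: a complete local ring of depth at least two, in which no nonzero integer is a zerodivisor, is the completion of a factorial local ring. The study of divisor classes of $A[[T]]$ through line bundles on the thickenings $T^n=0$ goes back to Danilov [Da].

**Theorem 2.4.1.** *Let $A$ be a factorial local ring with completion $R=\mathbf C[[x,y,z]]/(xy)$. Then $\operatorname{AKG}A[[T]]\neq0$.*

*Proof.* Put $B=A[[T]]$, so that $\hat B=R[[T]]$. Consider the ideal
$$J=(x,T-z)\cap(y,T+z)=\bigl(x(T+z),\ y(T-z),\ T^2-z^2\bigr)\subseteq\hat B.$$
It is unmixed of height one in a Gorenstein ring, hence reflexive. Since $T$ is a nonzerodivisor modulo $J$, we have $J/TJ\cong z\,\mathfrak m_R\cong\mathfrak m_R$.

*The module $J$ descends to $B$.* Put $J_n=J/T^nJ$ and $A_n=A[T]/(T^n)$. Let $a,b\in A$ be a system of parameters, and let $U=D(a)\cup D(b)\subseteq\operatorname{Spec}R$.

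The module $J_n$ is filtered by $n$ copies of $\mathfrak m_R$. So $(J_n)_a$ and $(J_n)_b$ are free of rank one over $R_a[T]/(T^n)$ and $R_b[T]/(T^n)$. Choose bases $u_a$ and $u_b$, compatible for all $n$, which lift $1$. Then
$$u_b=\gamma u_a,\qquad\gamma\in1+TR_{ab}[[T]].$$
We have $R=A+a^jR+b^jR$ for all $j$, and therefore $R_{ab}=A_{ab}+R_a+R_b$. Multiplying $u_a$ and $u_b$ successively by units $1+cT^j$, we can achieve $\gamma\in1+TA_{ab}[[T]]$.

Let
$$N_n=\{(f,g)\in(A_n)_a\times(A_n)_b:f=\gamma g\}.$$
By flatness, $N_n\otimes_AR=\Gamma(U,J_n)$. The map $J_n\to\Gamma(U,J_n)$ is injective with cokernel $P_n$ of finite length, because this holds for $\mathfrak m_R$. Let $M_n$ be the kernel of $N_n\to P_n$. Since $P_n\otimes_AR=P_n$, we get $M_n\otimes_AR=J_n$.

By faithful flatness, $M_n$ is finite and $M_{n+1}/T^nM_{n+1}\cong M_n$. Hence $M=\varprojlim M_n$ is a finite $B$-module with $M\otimes_B\hat B\cong J$. Again by faithful flatness, $M$ is reflexive of rank one. So $M\cong\mathcal O(D)$ for a divisor $D$ on the normal ring $B$.

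*The divisor $D$ is not coaffine.* At the prime $\mathfrak q=(x,y,T-z)$, the ideal $J$ is minimally generated by $x$ and $T-z$. Since $M$ generates $J$, some $s\in M$ has the form
$$s=\alpha x+\beta(T-z),\qquad\alpha\in\hat B_{\mathfrak q},\quad\beta\in\hat B_{\mathfrak q}^\times.$$
Consider the primes of the two-dimensional regular local ring $\hat B_{\mathfrak q}/(x)$. At the maximal ideal, $s$ does not generate $J$. At any other prime it does. Indeed, if $T-z$ is invertible there, then $s$ is a unit. Otherwise $y$ is invertible, so $x=0$ locally and $J=(s)$.

Thus the complement of $s$ in $\operatorname{Spec}B$ pulls back to the punctured spectrum of $\hat B_{\mathfrak q}/(x)$, which is not affine. $\square$

## 3 The affine class group of products

In this chapter $k$ is algebraically closed, $X$ is a normal affine variety and $Y$ is a smooth affine variety over $k$. For a class $W$ on $X\times Y$ and $y\in Y(k)$, write $W_y$ for its restriction to $X\times\{y\}$.

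### 3.1 When equality holds

**Corollary 3.1.1.** *Restriction to $X\times\{y\}$ induces a surjection $\operatorname{AKG}(X\times Y)\to\operatorname{AKG}X$. If one of the two groups vanishes, so does the other.*

*Proof.* This is case (a) of 2.3.2. $\square$

**Remark.** A sentence in [B2, §3] asserts $\operatorname{AKG}(X\times Y)\ne0$ for the cone $X$ over an elliptic curve and a suitable affine open set $Y$ in the blow-up of $X$. This cannot hold. Such a $Y$ is locally open in $C\times\mathbf A^1$ with $C$ a smooth affine curve, so [B1, 3.5.6 and 3.2.4] already give vanishing.

Let $\operatorname{Cl}^0X$ be the group of algebraically trivial classes. It is generated by the differences $W_c-W_{c'}$, for classes $W$ on $X\times C$ with $C$ a smooth affine curve. It contains all differences $W_y-W_{y'}$, because two points of $Y$ lie on an irreducible curve.

The group $\operatorname{Cl}^0X$ is divisible, being generated by images of Jacobians. The quotient $\operatorname{Cl}X/\operatorname{Cl}^0X$ is finitely generated. This is the theorem of the base [LN] for Weil divisors, applied to a normal projective closure of $X$.

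**Theorem 3.1.2.** *Let $K\supseteq k$ be an uncountable algebraically closed field, where $K=k$ is allowed if $k$ is uncountable. The following are equivalent.*

(1) *The restriction $\operatorname{AKG}(X\times Y)\to\operatorname{AKG}X$ is bijective for all smooth affine $Y$ and all $y\in Y(k)$.*

(2) *$\operatorname{AKG}X_K$ is finitely generated.*

*Proof.* From (2) to (1). We show
$$W\in\mathcal K(X\times Y)\iff W_y\in\mathcal K(X).\tag{3}$$
Restriction is surjective on classes, so (3) implies that $W$ is affine trivial exactly when $W_y$ is. By (C) it suffices to prove (3) over $K$, so assume $k=K$. The implication from right to left is 2.3.2(1).

Let $W\in\mathcal K(X\times Y)$ and $n\in\mathbf Z$. The reflexive module $\mathcal O(nW)$ is the kernel of a map of finite free modules. By generic flatness, this remains so after restriction to $X\times\{y'\}$, for all $y'$ in a dense open subset of $Y$. For such $y'$ the restriction is reflexive, and hence equals $\mathcal O(nW_{y'})$.

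Generators of $\mathcal O(nW)$ restrict to generators of $\mathcal O(nW_{y'})$. By Nakayama's lemma, their affine complements restrict to the complements on $X\times\{y'\}$. So $nW_{y'}$ is coaffine by (C). As $k$ is uncountable, one point $y'$ serves for all $n$, and then $W_{y'}\in\mathcal K(X)$.

The divisible group $\operatorname{Cl}^0X$ maps to zero in the finitely generated group $\operatorname{AKG}X$. So $W_y-W_{y'}$ is affine trivial, and $W_y\in\mathcal K(X)$.

From (1) to (2). Let $W$ be a class on $X\times C$, and let $p$ be the projection to $X$. The class $W-p^*W_{c'}$ restricts to zero at $c'$, so it is affine trivial by (1). By 3.1.1, its restriction $W_c-W_{c'}$ is affine trivial. Thus $\operatorname{Cl}^0X$ consists of affine trivial classes.

By the theorem of the base, it remains to prove the same for $X_K$. Let $N\in\operatorname{Cl}^0X_K$ and $E\in\mathcal K(X_K)$. Spread out the line bundles on the regular locus, the curves and the points which define these classes. We obtain a smooth $Y$ with $\mathcal O(Y)\subseteq K$, and classes $\tilde N$ and $\tilde E$ on $X\times Y$ which pull back to $N$ and $E$, such that $\tilde N_y\in\operatorname{Cl}^0X$ for all $y$. By (1), $\tilde N$ is affine trivial.

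The inclusion $\mathcal O(Y)\subseteq K$ is a $K$-point of $Y_K$, at which $\tilde E$ restricts to $E$. So 2.3.2(1) over $K$ and (C) give $\tilde E\in\mathcal K(X\times Y)$. Hence $\tilde E+\tilde N\in\mathcal K(X\times Y)$, and its flat pull-back $E+N$ lies in $\mathcal K(X_K)$. $\square$

### 3.2 The cone over a product of elliptic curves

Let $C_1$ and $C_2$ be non-isogenous elliptic curves over $k$. Put $M=C_1\times C_2$ and $\mathcal H=\mathcal O(3\cdot0)\boxtimes\mathcal O(3\cdot0)$. Let
$$X=\operatorname{Spec}\bigoplus_{m\ge0}H^0(M,\mathcal H^m).$$
This is a normal threefold, smooth outside its vertex. For a smooth affine variety $Y$, possibly a point, let $G_i(Y)$ be the group $C_i(k(Y))$ modulo torsion.

**Theorem 3.2.1.** *If $G_1(Y)$ and $G_2(Y)$ are both nonzero, then*
$$\operatorname{AKG}(X\times Y)=\mathbf Z\oplus G_1(Y)\oplus G_2(Y).$$
*Otherwise $\operatorname{AKG}(X\times Y)=\mathbf Z$.*

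*Proof.* We have $\operatorname{Cl}(X\times Y)=\operatorname{Pic}(M\times Y)/\mathbf Z\mathcal H$. Since $\operatorname{Hom}(C_1,C_2)=0$, a line bundle $\mathcal L$ on $M\times Y$ has generic fibre $\mathcal L_1\boxtimes\mathcal L_2$ over $k(Y)$. Put $d=\deg\mathcal L_1-\deg\mathcal L_2$, and let $\tau_i\in G_i(Y)$ be the class of $\mathcal L_i(-\deg\mathcal L_i\cdot0)$. This defines a surjection
$$\operatorname{Cl}(X\times Y)\longrightarrow\Lambda=\mathbf Z\oplus G_1(Y)\oplus G_2(Y),\qquad D\longmapsto(d,\tau_1,\tau_2).$$
A class in the kernel has a nonzero multiple in $\operatorname{Pic}Y$, so it is affine trivial by (D). We claim that
$$D\in\mathcal K(X\times Y)\iff d=0,\ \text{ or }\ \tau_1\ne0\text{ and }\tau_2\neq0.\tag{4}$$

The module $\mathcal O(nD)$ is generated by the sections of the bundles $\mathcal N=\mathcal L^n\otimes\mathcal H^m$, $m\in\mathbf Z$. Let $\Theta$ be the divisor of a nonzero section. The bidegree $(a_1,a_2)$ of $\mathcal N$ satisfies $a_i\ge0$ and $a_1-a_2=nd$. There are three cases.

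- *Both $a_i$ are positive.* Then $\mathcal N$ is ample, so $M\times Y-\Theta$ is affine. Since $\Theta$ surjects onto $Y$, the cone over $\Theta$ contains $\{\text{vertex}\}\times Y$. Its complement is a $\mathbf G_m$-torsor over an affine scheme, hence affine.
- *Both $a_i$ are zero.* Then $\Theta$ comes from $Y$. The cone over it is Cartier and has affine complement.
- *Exactly one is zero, say $a_1=0<a_2$.* Then the generic fibre of $M\times Y-\Theta$ is the product of $C_1$ with an affine curve. It is not affine, and neither is the complement of the cone [B1, 2.3.3].

The third case requires $nd\neq0$ and $\mathcal N_1$ trivial, hence $d\ne0$ and $\tau_1=0$. Conversely, suppose $d\neq0$ and $\tau_1=0$. Take $n$ sufficiently divisible with $nd<0$, and choose $m$ so that $a_1=0$. Then $\mathcal N_1$ is trivial and $\mathcal N_2$ has positive degree. So $\mathcal N$ has a nonzero section, and the third case occurs. By symmetry and (C), this proves (4).

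If some $G_i(Y)$ vanishes, (4) describes the subgroup $d=0$. This subgroup then consists exactly of the affine trivial classes, and the quotient is $\mathbf Z$.

Now let both groups be nonzero, and let $(d,\tau_1,\tau_2)$ be affine trivial. If $d\ne0$, adding $(0,-\tau_1,-\tau_2)\in\mathcal K$ gives $(d,0,0)\notin\mathcal K$. So $d=0$. If $\tau_1\ne0$, choose $0\ne\tau\in G_2(Y)$. Adding $(1,-\tau_1,\tau)\in\mathcal K$ gives $(1,0,\tau+\tau_2)\notin\mathcal K$. So $\tau_1=0$, and likewise $\tau_2=0$. Hence $\operatorname{AKG}(X\times Y)=\Lambda$. $\square$

**Corollary 3.2.2.** *Let $k=\mathbf C$.*

(1) *For the curve $Y=C_1-\{0\}$, the groups $\operatorname{AKG}(X\times Y)$ and $\operatorname{AKG}X$ are not isomorphic.*

(2) *The affine class groups of the local ring at the vertex and of its completion are uncountable.*

(3) *A numerically trivial divisor on $M$ need not become affine trivial on $X$.*

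*Proof.* Let $V$ be $M(\mathbf C)$ modulo torsion, an uncountable $\mathbf Q$-vector space. By 3.2.1,
$$\operatorname{AKG}X=\mathbf Z\oplus V,\qquad\operatorname{AKG}(X\times Y)=\mathbf Z\oplus\operatorname{End}C_1\oplus V.$$
Modulo $2$, the first group has two elements and the second at least four. This gives (1). The nonzero elements of $V$ give (3).

Every class at the vertex comes from $X$. Since $X$ is smooth elsewhere, membership in $\mathcal K$ is decided at the vertex. So the local ring has the same affine class group as $X$. By (C), a class which becomes affine trivial in the completion was already affine trivial. This gives (2). $\square$

These statements answer Problems 7, 5 and 10 of [B1]. By 2.3.4, dimension three is the smallest in which (1) can occur.

**Example.** Let $k=\overline{\mathbf F}_p$ and $Y_i=C_i-\{0\}$. All points of $C_i(k)$ are torsion, so 3.2.1 gives
$$\operatorname{AKG}X=\operatorname{AKG}(X\times Y_1)=\mathbf Z,\qquad\operatorname{AKG}(X\times Y_1\times Y_2)=\mathbf Z\oplus\operatorname{End}C_1\oplus\operatorname{End}C_2.$$
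So $K$ cannot be replaced by a countable $k$ in 3.1.2. Moreover, the class $(0,\mathrm{id},0)$ is affine trivial on $X\times Y_1$, while its pull-back to $X\times Y_1\times Y_2$ is not. Thus even smooth surjective pull-back need not induce a map of affine class groups. This answers Problem 4 of [B1].

## Problems and open questions

1) Which normal rings satisfy $\operatorname{AKG}A[[T]]=0$? Is it enough that $\operatorname{AKG}A=0$ and that the completions of $A$ are geometrically unibranch at every prime?

2) Over $\overline{\mathbf Q}$, does finite generation of $\operatorname{AKG}X$ imply that of $\operatorname{AKG}X_{\mathbf C}$?

3) Does the analogue of 3.1.1 hold for Stein spaces? This is Problem 8 of [B1], which is not treated here.
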